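\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

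\begin{document}
\title[Models of elliptic curves over valued fields]{Models of elliptic curves over valued fields, using chords and tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halevi proved that an elliptic curve over a perfect defectless henselian valued field with perfect residue field extends to a smooth group scheme whose integral points form a connected generically stable group. He also showed that, in residue characteristic other than $2$ and $3$, all non-trivial subgroups of this kind come from a single chain of models. We give a short proof of both statements, valid over every non-trivially valued field and in every residue characteristic.

The models are smooth loci of Weierstrass equations. The classification comes from the observation that inversion preserves a generic type but exchanges the two tangents at a node.
\end{abstract}

\maketitle

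\section{Introduction}
Let $F$ be a non-trivially valued field with valuation ring $\cO_F$, and let $E$ be an elliptic curve over $F$. A Weierstrass equation for $E$ with coefficients in $\cO_F$ defines a cubic $\cW\subseteq\mathbb{P}^2_{\cO_F}$. Deleting the singular points of its fibers leaves a smooth scheme $\cE$. Both are \emph{models} of $E$, that is, $\cO_F$-schemes of finite type with generic fiber $E$.

For a discrete valuation and a minimal equation, $\cE$ is the identity component of the N\'eron model; see \cite{BLR,Sil2}, and \cite{KW} for recent work on N\'eron models over valuation rings of higher rank. Halevi \cite{Hal} related the models of $E$ to the generically stable groups of Hrushovski and Rideau-Kikuchi \cite{HR}. These live in the theory ACVF of algebraically closed valued fields. A type-definable subgroup $H\leq E$ is \emph{connected generically stable} if it carries a generically stable type, its \emph{generic}, which is invariant under translation by $H$.

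Our purpose is to give a direct proof of the main theorem of \cite{Hal}. Fix an algebraically closed valued field $K\supseteq F$, for instance $F^{alg}$.

\begin{theorem*}[Theorem \ref{T:model}, Theorem \ref{T:family}]
Let $E$ be an elliptic curve with a Weierstrass equation over $\cO_F$ of discriminant $\Delta$.
\begin{enumerate}
\item $E$ is the generic fiber of an $\cO_F$-group scheme $\cE$ which is smooth, integral, separated and of finite type, has geometrically integral fibers, and satisfies the following.
\begin{enumerate}
\item The subgroup $\cE(\cO_K)\leq E(K)$ is connected generically stable.
\item $\cE(\cO_K)=E(K)\iff\cE$ is an Abelian scheme over $\cO_F\iff\Delta\in\cO_F^\times$.
\end{enumerate}
\item There are $\gamma_\infty\in\Gamma_K$ and $\cO_K$-group schemes $\cE_\gamma$, for $\gamma\leq\gamma_\infty$ in $\Gamma_K$, such that:
\begin{enumerate}
\item Each $\cE_\gamma$ is a smooth integral separated model of $E_K$ with integral fibers.
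\item The subgroups $\cE_\gamma(\cO_K)\leq E(K)$ are connected generically stable and increase strictly with $\gamma$.
\item If an integral $\cO_K$-group scheme $\cG$ of finite type has integral special fiber and $\cG_K\cong E_K$, then $\cG(\cO_K)=\cE_\gamma(\cO_K)$ for some $\gamma$.
\item Every non-trivial connected generically stable subgroup of $E$, type-definable over $K$, is the group of integral points of some $\cE_\gamma$.
\end{enumerate}
\end{enumerate}
\end{theorem*}

In \cite{Hal} the field $F$ is perfect, defectless and henselian with perfect residue field, and (2) assumes residue characteristic different from $2$ and $3$. None of these hypotheses is needed here. The trivial group has to be left out of (2d), as it tacitly is in \cite{Hal}. Two supplementary assertions from the body of that paper are discussed in Remark \ref{R:supplements}.

Halevi's proof goes from types to schemes. It attaches an affine scheme to a type using the theory developed in \cite{Hal19}, proves finite generation by Kuhlmann's generalized stability theorem, controls the fibers through the Shelah expansion, and applies the group chunk theorem over a base. The generic types are then found and compared by computing valuations in the addition formulas. That method also gives partial results on Abelian varieties of higher dimension, which we do not consider.

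We go from schemes to types, and use none of these tools. The chord construction shows directly that $\cE$ is a group scheme. The local ring at the generic point of its special fiber is a valuation ring, and this valuation is the generic type. The classification then follows from one statement about reduction.

\begin{proposition*}[Proposition \ref{P:reduction}]
Fix a Weierstrass equation for $E_K$ over $\cO_K$, and let $H\leq E$ be a non-trivial connected generically stable subgroup, type-definable over $K$. Either $H$ is the group of points with nonsingular reduction, or its generic reduces to the point at infinity or to a cusp.
\end{proposition*}

Given $H$, a suitable choice of equation excludes the last two possibilities.

Several ingredients are known. The group structure on the smooth locus exists over any base, by Deligne and Rapoport \cite[Proposition II.2.7]{DR}; see also \cite[Section 1.1]{Jin} and, for discrete valuation rings, \cite[Theorem IV.5.3]{Sil2}. A remark in \cite[Section 5.2]{Hal} suggests trying this model over general valued fields. Generic stability of groups of integral points is in \cite[Proposition 5.1.6]{Hal19} and \cite[Section 3.3]{Hal}. We prove what we need of both results. The rescaled equations, the value $\gamma_\infty$ in residue characteristic other than $2$ and $3$, and the idea of exploiting the symmetry of a generic under inversion come from \cite[Section 5.1]{Hal}. Under the same restriction on the characteristic, Acosta L\'opez and Hils \cite{AH} describe the type-definable subgroups of elliptic curves and identify the maximal stably dominated one, using Tate uniformization in an analytic expansion of ACVF. What we add is Proposition \ref{P:reduction} and the short route to the theorem that it allows.

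\section{Preliminaries and notation}

\subsection*{Valued fields}
We regard $K$ as a small subfield of a large saturated model $\mathbb{K}$ of ACVF, with valuation ring $\cO$, maximal ideal $\m$, value group $\Gamma$ and residue field $\bk$. Subscripts indicate the corresponding objects for a subfield, and a bar denotes reduction. The letter $L$ always denotes a small algebraically closed field with $K\subseteq L\subseteq\mathbb{K}$. We identify $E$ with the definable group $E(\mathbb{K})$, written additively with identity $e$. Generic fibers of group schemes are identified with $E$ as algebraic groups.

By quantifier elimination, the type over $L$ of a point $P\in E\setminus E(L)$ is determined by the valuation $f\mapsto\val(f(P))$ on the function field $L(E)$. Every extension of the valuation of $L$ to $L(E)$ arises in this way.

\subsection*{Generically stable groups}
We need two standard properties of generically stable types. The first may be taken as the definition, as in the introduction of \cite{Hal}.

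\begin{fact}[{\cite{HHM}, \cite[Section 2.9]{HL}, \cite[Section 2.2]{Sim}}]\label{F:gs}
Let $p$ and $q$ be global invariant types on $E$.
\begin{enumerate}
\item $p$ is generically stable if and only if $\Gamma_{L(P)}=\Gamma_L$ whenever $p$ is $L$-invariant and $P\models p|L$.
\item If $p$ is generically stable then $p(z)\otimes q(z')=q(z')\otimes p(z)$.
\end{enumerate}
\end{fact}

\begin{definition}
A type-definable subgroup $H\leq E$ is \emph{connected generically stable} if some generically stable type $q$ concentrates on $H$ and satisfies $h+q=q$ for all $h\in H$. We call $q$ a \emph{generic} of $H$.
\end{definition}

If $H$ is non-trivial then $q$ is not a realized type, since a non-trivial translation fixes no point. The next lemma is also standard.

\begin{lemma}\label{L:generic}
Let $H\leq E$ be connected generically stable and type-definable over $K$. Its generic $q$ is unique and $K$-invariant, $-q=q$, and $H=\Stab(q)$.
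\end{lemma}
\begin{proof}
Let $q,q'$ be generics, both $L$-invariant, and let $(P,Q)\models(q\otimes q')|L$. By Fact \ref{F:gs}(2), $P\models q|LQ$ and $Q\models q'|LP$. Since $P,Q\in H$, the sum $P+Q$ realizes both $q|L$ and $q'|L$. As $L$ can be arbitrarily large, $q=q'$. Uniqueness implies that $q$ is preserved by $\Aut(\mathbb{K}/K)$ and by inversion. Finally, if $g+q=q$ and $P\models q|Kg$, then $g=(g+P)-P\in H$.
\end{proof}

\subsection*{Algebraic geometry}
Over a valuation ring, flat means torsion-free. Thus a flat scheme with integral generic fiber is integral, and a morphism from it to a separated scheme is determined by its restriction to the generic point.

\begin{fact}\label{F:algebra}
Let $V_0$ be a valuation ring.
\begin{enumerate}
\item A flat $V_0$-algebra of finite type is finitely presented \cite[Theorem 3]{Nag}, \cite[Tag 053E]{Stacks}.
\item If a flat $V_0$-scheme is locally of finite presentation and its fiber through a point $\xi$ is smooth at $\xi$, then some neighborhood of $\xi$ is \'etale over an affine space $\mathbb{A}^d_{V_0}$ \cite[2.4/8 and 2.2/11]{BLR}.
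\item Let $V$ be the localization of an \'etale $V_0$-algebra at a prime lying over the maximal ideal. Then $V$ is a valuation ring with the same value group as $V_0$ \cite[Tag 0ASJ]{Stacks}.
\end{enumerate}
\end{fact}

The theorem uses (3) only for divisible value groups, where the reason is simple. The ring $V$ is normal, so it dominates a localization of the integral closure of $V_0$ in the finite extension $\mathrm{Frac}(V)$. Such a localization is a valuation ring, and hence equals $V$. A finite extension cannot enlarge a divisible value group.

\subsection*{Weierstrass cubics}
Our reference is \cite[Sections III.1--2]{Sil1}. Over any field, consider the equation
\begin{equation}\label{eq:W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
The corresponding cubic form $C(X,Y,Z)$ is absolutely irreducible. Indeed, $Z\nmid C$, and a factorization $(y-g(x))(y-h(x))$ would need both $\deg(gh)=3$ and $\deg(g+h)\leq1$. The only point at infinity is $e=(0:1:0)$, which is nonsingular. The cubic has a singular geometric point exactly when $\Delta=0$. At such a point $c=(x_0,y_0)$, the quadratic part of \eqref{eq:W} shows that the slopes of the tangents are the roots of
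\[\theta_c(T)=T^2+a_1T-a_2-3x_0 .\]
The point is a \emph{cusp} if the two roots coincide, and a \emph{node} otherwise.

On an elliptic curve, $-(x,y)=(x,-y-a_1x-a_3)$. If $P$ and $Q\neq\pm P$ are affine points and the chord through them has slope $\lambda$, then the chord through $-P$ and $-Q$ has slope $-a_1-\lambda$, and
\begin{equation}\label{eq:chord}
\lambda^2+a_1\lambda-a_2=x(P)+x(Q)+x(P+Q).
\end{equation}

\section{Getting a generic type}
In this section $\cG$ is an integral group scheme of finite type over $\cO_K$, with integral special fiber and with $\cG_K=E_K$. It need not be smooth or separated. Call $P\in\cG(\cO)$ \emph{$L$-generic} if $\overline{P}\in\cG(\bk)$ lies over the generic point $\eta_L$ of $\cG_{\bk_L}$. The latter scheme is integral because $\bk_K$ is algebraically closed.

\begin{proposition}\label{P:type}
The map $\cG(\cO)\to E$ identifies $\cG(\cO)$ with a non-trivial $K$-definable connected generically stable subgroup, whose set of $K$-points is $\cG(\cO_K)$. Its generic $p$ satisfies $p|L=\tp(P/L)$ for every $L$ and every $L$-generic point $P$.
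\end{proposition}
\begin{proof}
Cover $\cG$ by finitely many affine charts $\Spec A_i$. As $\cO$ is local, every $\cO$-point lies in one chart. A point of $\Spec(A_i\otimes K)\subseteq E$ comes from an $\cO$-point of that chart exactly when finitely many generators of $A_i$ take values in $\cO$ at it. So the image of $\cG(\cO)$ is $K$-definable, and its $K$-points are those coming from $\cG(\cO_K)$.

The scheme $\cG$ is flat, being integral with non-empty generic fiber. Its special fiber is a reduced algebraic group over an algebraically closed field, hence smooth. By Fact \ref{F:algebra}(1,2), some affine open $\cU\subseteq\cG$ meeting the special fiber has an \'etale map $t:\cU\to\mathbb{A}^d_{\cO_K}$. The generic fiber shows that $d=1$. Let $V$ be the local ring of $\cU_{\cO_L}$ at $\eta_L$; its fraction field is $L(E)$. Fact \ref{F:algebra}(3), applied over the Gauss valuation ring $\cO_L[t]_{\m_L[t]}$, shows that $V$ is the ring of a valuation $w$ on $L(E)$ with value group $\Gamma_L$.

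An $L$-generic point is the same thing as a local $\cO_L$-homomorphism $V\to\cO$. One exists, since $(L(E),w)$ embeds in $\mathbb{K}$ over $L$. Every non-zero $f\in V$ is a unit times an element of $\cO_L$, so every $L$-generic point $P$ satisfies
\[\val(f(P))=w(f).\]
Thus the images of the $L$-generic points lie outside $E(L)$ and all have the same type over $L$. These types are compatible as $L$ grows; let $p$ be their union. It is $K$-invariant by construction, generically stable by Fact \ref{F:gs}(1), and concentrated on the image of $\cG(\cO)$.

Given $g\in\cG(\cO)$, choose $L$ with $g\in\cG(\cO_L)$ and an $L$-generic point $P$. Translation by $\overline{g}$ fixes $\eta_L$, so the product $gP$ in $\cG(\cO)$ is again $L$-generic. As $L$ can be arbitrarily large, $p$ is invariant under translation by $g$. If $g$ maps to $e$, then $gP$ and $P$ are $\cO$-points of the affine scheme $\cU$ which agree over $\mathbb{K}$. Hence $gP=P$ and $g$ is the identity, which proves injectivity.
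\end{proof}

\section{Elliptic curves}

\subsection{The smooth locus}
Let $E$ be given by \eqref{eq:W} with all $a_i\in\cO_F$. Let $\cW\subseteq\mathbb{P}^2_{\cO_F}$ be the cubic $C=0$, and let $\cE\subseteq\cW$ be the open subscheme where the three partial derivatives of $C$ do not all vanish. It is separated and of finite type, and it is smooth by the Jacobian criterion. Its fibers are the nonsingular loci of Weierstrass cubics, so they are geometrically integral and $\cE_F=E$. By flatness, $\cE$, its fiber powers and $\cE_{\cO_K}$ are integral.

\begin{proposition}\label{P:group}
The group law of $E$ extends to a group scheme structure on $\cE$.
\end{proposition}
\begin{proof}
The point $e$ is a section of $\cE$. Inversion is a linear involution of $\mathbb{P}^2_{\cO_F}$ preserving $C$, so it preserves $\cE$. It therefore suffices to extend $(P,Q)\mapsto-(P+Q)$ to a morphism $\cE\times\cE\to\cE$. The group axioms then hold because they hold on the generic fiber.

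Let $R$ be the local ring at any point of $\cE\times\cE$; in this proof a bar denotes reduction modulo its maximal ideal. The ring $R$ is a domain, and the two projections give distinct points $P,Q\in\cE(R)$. We claim that they have homogeneous coordinate vectors in $R^3$ with
\[Q=P+\tau D,\qquad \tau\in R,\quad D\in R^3,\quad \overline{P},\overline{D}\text{ linearly independent}.\]
If $\overline{P}\neq\overline{Q}$ in the projective plane, take $\tau=1$ and $D=Q-P$. Otherwise, after permuting coordinates, write $P=(p_1,p_2,1)$ and $Q=(q_1,q_2,1)$ with $\overline{p_i}=\overline{q_i}$. Taylor expansion gives
\[0=C(Q)-C(P)=c_1(q_1-p_1)+c_2(q_2-p_2),\qquad c_i\in R,\quad \overline{c_i}=\partial_i\overline{C}(\overline{P}).\]
Since $\overline{P}$ is nonsingular, one of the $c_i$, say $c_2$, is a unit. Take $\tau=q_1-p_1$ and $D=(1,-c_1/c_2,0)$.

The polynomial $C(P+tD)\in R[t]$ has the distinct roots $0$ and $\tau$. Dividing by them and homogenizing, we get
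\[C(sP+tD)=t\,(t-\tau s)(\alpha s+\beta t),\qquad \alpha,\beta\in R.\]
The cubic $\overline{C}=0$ contains no line, so $(\overline{\alpha},\overline{\beta})\neq(0,0)$. Hence $S=\beta P-\alpha D$ is an $R$-point of $\cW$. Over $\mathrm{Frac}(R)$ it is the third point on the chord, that is, the inverse of the sum of $P$ and $Q$. If $\overline{S}$ were singular, it would be a multiple zero of the reduced binary cubic, and so would equal one of the nonsingular points $\overline{P},\overline{Q}$. Thus $S\in\cE(R)$.

The coordinates of $S$ define the required morphism on a neighborhood of the given point. These local morphisms agree at the generic point, so they glue.
\end{proof}

Since $\cW$ is projective, $E=\cW(\cO)$, and every $P\in E$ has a reduction $\overline{P}\in\cW(\bk)$. The subgroup $\cE(\cO)$ consists of the points with nonsingular reduction, and $\cE(\cO)\to\cE(\bk)$ is a homomorphism.

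\begin{theorem}\label{T:model}
The smooth locus $\cE$ is a smooth integral separated group scheme of finite type over $\cO_F$, with geometrically integral fibers and generic fiber $E$. The subgroup $\cE(\cO)\leq E$ is definable and connected generically stable, with set of $K$-points $\cE(\cO_K)$. The following are equivalent:
\begin{enumerate}
\item $\Delta\in\cO_F^\times$.
\item $\cE$ is an Abelian scheme over $\cO_F$.
\item $\cE(\cO_K)=E(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{P:group}, and Proposition \ref{P:type} applied to $\cE_{\cO_K}$, only the equivalence remains.

$(1)\implies(2)$. Every fiber of $\cW$ is nonsingular, so $\cE=\cW$ is proper.

$(2)\implies(3)$. This is the valuative criterion for properness.

$(3)\implies(1)$. If $\overline{\Delta}=0$, then $\cW_{\bk_K}$ has a singular point $(x_0,y_0)$. Lift $x_0$ to $\cO_K$ and substitute it in \eqref{eq:W}. The resulting monic quadratic in $y$ splits over $\cO_K$, and one of its roots reduces to $y_0$. This gives a point of $E(K)$ outside $\cE(\cO_K)$.
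\end{proof}

\subsection{Reducing a generic}
We now allow any Weierstrass equation for $E_K$ over $\cO_K$, with associated schemes $\cE\subseteq\cW$.

\begin{proposition}\label{P:reduction}
Let $H\leq E$ be a non-trivial connected generically stable subgroup, type-definable over $K$, with generic $q$. If $H\neq\cE(\cO)$, then the realizations of $q|K$ reduce to $e$ or to a cusp.
\end{proposition}
\begin{proof}
Let $p$ be the generic of $\cE(\cO)$. By Lemma \ref{L:generic}, $q\neq p$, so $q|L\neq p|L$ for some $L$. Take $P\models q|L$ and $Q\models q|LP$, and put $c=\overline{P}$. The conclusion is a $K$-definable condition, so it is enough to check it for $P$.

By Proposition \ref{P:type}, $c$ is not generic over $\bk_L$ in the integral curve $\cW_{\bk_L}$. It is therefore $\bk_L$-rational. The points $Q$ and $P+Q$ also realize $q|L$, so they too reduce to $c$. If $c$ is nonsingular, this gives $c+c=c$, and so $c=e$.

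Suppose that $c$ is singular, and in particular affine. As $q$ is not realized, $Q\neq\pm P$. Let $\lambda$ be the slope of the chord through $P$ and $Q$. By \eqref{eq:chord}, $\lambda$ is integral over $\cO$, hence lies in $\cO$, and $\theta_c(\overline{\lambda})=0$. In particular $\overline{\lambda}\in\bk_L$, so its value is determined by $\tp(P,Q/L)$. Since $-q=q$, the pairs $(P,Q)$ and $(-P,-Q)$ both realize $(q\otimes q)|L$. Comparing their slopes gives
\[\overline{\lambda}=-\overline{a_1}-\overline{\lambda}.\]
The two sides are the two roots of $\theta_c$, so $c$ is a cusp.
\end{proof}

\subsection{The family of models}
Choose a Weierstrass equation for $E_K$ of the following classical shape:
\[
\begin{array}{ll}
y^2=x^3+a_4x+a_6 & \text{if }\mathrm{char}(\bk)\neq2,3,\\[2pt]
y^2=x^3+a_2x^2+a_4x & \text{if }\mathrm{char}(\bk)=3,\\[2pt]
y^2+a_1xy+a_3y=x^3 & \text{if }\mathrm{char}(\bk)=2.
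\end{array}
\]
In the first two cases, complete the square and translate $x$. In the third case $\mathrm{char}(K)\neq3$, so $E(K)$ has a point of order $3$. Move it to the origin and make its inflectional tangent the line $y=0$.

The $a_i$ are not all zero, so we may put
\[\gamma_\infty=\min_i\tfrac{2}{i}\val(a_i)\in\Gamma_K.\]
For $\gamma\leq\gamma_\infty$ in $\Gamma_K$, choose $u\in K$ with $\val(u)=\gamma/2$. In the coordinates $(x/u^2,y/u^3)$ the equation has coefficients $a_i/u^i\in\cO_K$. Let $\cE_\gamma\subseteq\cW_\gamma$ be the associated models of $E_K$. For $P\in E$ write $\nu(P)=\val(x(P))$, in the unscaled coordinate, with $\nu(e)=-\infty$.

\begin{lemma}\label{L:fibers}
Let $\gamma\leq\gamma_\infty$ and $P\in E$, and consider reduction on $\cW_\gamma$.
\begin{enumerate}
\item $P$ reduces to $e$ if and only if $\nu(P)<\gamma$.
\item If $\gamma<\gamma_\infty$, then $P$ has singular reduction if and only if $\nu(P)>\gamma$.
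\item If $\gamma=\gamma_\infty$, then the special fiber has no cusp.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x(P)/u^2\in\cO$ then $y(P)/u^3\in\cO$, because the equation is monic in $y$. So $P$ reduces to an affine point exactly when $\nu(P)\geq\gamma$.

(2) All the $a_i/u^i$ lie in $\m$. The special fiber is thus $y^2=x^3$. Its only singular point is the origin, which is also its only affine point with $x=0$.

(3) The special fiber has an equation of the chosen shape, with coefficients $\alpha_i=\overline{a_i/u^i}$ not all zero. Suppose it has a cusp $c=(x_0,y_0)$. In the first two cases the right-hand side is then $(x-x_0)^3$. The missing $x^2$-term in the first case, and the missing constant term in the second, force $x_0=0$. In the third case, a double root of $\theta_c$ forces $\alpha_1=0$, and then the vanishing of the $y$-derivative at $c$ gives $\alpha_3=0$. In each case all the $\alpha_i$ vanish, a contradiction.
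\end{proof}

\begin{theorem}\label{T:family}
For $\gamma\leq\gamma_\infty$ in $\Gamma_K$, the $\cO_K$-group scheme $\cE_\gamma$ is a smooth integral separated model of $E_K$ with geometrically integral fibers, and $\cE_\gamma(\cO)$ is connected generically stable. Moreover:
\begin{enumerate}
\item If $\gamma_1<\gamma_2\leq\gamma_\infty$, then $\cE_{\gamma_1}(\cO)\subsetneq\cE_{\gamma_2}(\cO)$ and $\cE_{\gamma_1}(\cO_K)\subsetneq\cE_{\gamma_2}(\cO_K)$.
\item Every non-trivial connected generically stable subgroup $H\leq E$, type-definable over $K$, equals $\cE_\gamma(\cO)$ for some $\gamma$.
\item Let $\cG$ be an integral $\cO_K$-group scheme of finite type with integral special fiber. Under any isomorphism $\cG_K\cong E_K$, we have $\cG(\cO)=\cE_\gamma(\cO)$ and $\cG(\cO_K)=\cE_\gamma(\cO_K)$ for some $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence is Theorem \ref{T:model} over $K$.

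(1) By Lemma \ref{L:fibers}(1,2),
\[\cE_{\gamma_1}(\cO)=\{P:\nu(P)\leq\gamma_1\}\subseteq\{P:\nu(P)<\gamma_2\}\subseteq\cE_{\gamma_2}(\cO).\]
As $K$ is algebraically closed, some $P\in E(K)$ has $\nu(P)=(\gamma_1+\gamma_2)/2$. This gives strictness.

(2) Let $q$ be the generic of $H$ and let $P\models q|K$. Then $P\notin E(K)$, and $\nu(P)\in\Gamma_K$ by Lemma \ref{L:generic} and Fact \ref{F:gs}(1). Put $\gamma=\min\{\nu(P),\gamma_\infty\}$. On $\cW_\gamma$, the point $P$ does not reduce to $e$, by Lemma \ref{L:fibers}(1). It does not reduce to a cusp, by Lemma \ref{L:fibers}(2) if $\gamma<\gamma_\infty$ and by Lemma \ref{L:fibers}(3) otherwise. Proposition \ref{P:reduction} gives $H=\cE_\gamma(\cO)$.

(3) By Proposition \ref{P:type}, part (2) applies to $\cG(\cO)$. Now take $K$-points.
\end{proof}

\begin{remark}
The same equation and the same $\gamma_\infty$ serve for every algebraically closed valued extension of $K$. Part (2) therefore holds for subgroups defined with arbitrary parameters, with $\gamma\in\Gamma$. In particular, $\cE_{\gamma_\infty}(\cO)$ is the largest connected generically stable subgroup of $E$.
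\end{remark}

\begin{remark}\label{R:supplements}
The statements in \cite[Section 5.2]{Hal} contain two assertions beyond the theorem in the introduction of that paper. Each needs an adjustment.
\begin{enumerate}
\item The existence of a proper group scheme model is said to be equivalent to $\val(\Delta)=0$. This depends on the equation: over $\mathbb{Q}_5$, the curve $y^2=x^3+5^6$ has $\val(\Delta)>0$ but is isomorphic to $y^2=x^3+1$. Theorems \ref{T:model} and \ref{T:family} show that $E_K$ extends to an Abelian scheme over $\cO_K$ if and only if the equation of $\cW_{\gamma_\infty}$ has unit discriminant.
\item For $y^2=x^3+a_4x+a_6$ over $\cO_F$ and $\mathrm{char}(\bk)\neq2,3$, the group $\cE_\gamma(\cO)$ is said to come from a smooth $\cO_F$-group scheme with geometrically integral fibers for every $\gamma\leq\gamma_\infty$ in $\Gamma_F$. Our construction gives this for $\gamma\in2\Gamma_F$, by choosing $u\in F$, and the restriction is necessary. Indeed, let $P$ realize the generic over $K$. If such a model exists, Fact \ref{F:algebra}(2,3), applied over $F$ as in Proposition \ref{P:type}, gives $\Gamma_{F(P)}=\Gamma_F$. But $P$ has generic reduction on $\cW_\gamma$, so $\val(y(P)/x(P))=\gamma/2$.
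\end{enumerate}
\end{remark}

\begin{thebibliography}{HHM08}

\bibitem[AH21]{AH}
J.~P. Acosta L\'opez and M.~Hils, \emph{One-dimensional commutative groups definable in algebraically closed valued fields and in pseudo-local fields}, arXiv:2112.00430.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[DR73]{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Hal19]{Hal19}
Y.~Halevi, \emph{On stably pointed varieties and generically stable groups in ACVF}, Ann. Pure Appl. Logic 170 (2019); corrected version, arXiv:1611.05422.

\bibitem[Hal23]{Hal}
Y.~Halevi, \emph{Models of Abelian varieties over valued fields, using model theory}, arXiv:2303.15829.

\bibitem[HHM08]{HHM}
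D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem[HL16]{HL}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Studies 192, Princeton University Press, 2016.

\bibitem[HR19]{HR}
E.~Hrushovski and S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. (N.S.) 25 (2019), Paper No. 47.

\bibitem[Jin13]{Jin}
J.~Jin, \emph{Homogeneous division polynomials for Weierstrass elliptic curves}, arXiv:1303.4327.

\bibitem[KW26]{KW}
S.~Kaib and A.~Werner, \emph{Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models}, arXiv:2610.01354.

\bibitem[Nag66]{Nag}
M.~Nagata, \emph{Finitely generated rings over a valuation ring}, J. Math. Kyoto Univ. 5 (1966), 163--169.

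\bibitem[Sil94]{Sil2}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem[Sil09]{Sil1}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Sim15]{Sim}
P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
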